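\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\br}{\bm{r}}
\newcommand{\CAdv}{\mathsf{CAdv}}
\newcommand{\cdeg}{\mathsf{cdeg}}
\newcommand{\Var}{\mathsf{Var}}
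\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{Sharp channel universality for low coordinate degree algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kunisky (2024) showed that the advantage of \emph{low coordinate degree functions (LCDF)} in detecting a weak signal through a noisy channel is governed by the channel's Fisher information. His upper and lower bounds match in general only after the prior is diluted. We prove matching bounds at every degree, without dilution, for every prior bounded in $\ell^4$. This norm condition is optimal.

We then prove universality for the success of tests, and not only for the advantage. An explicit linear map, independent of the prior, turns any LCDF for one regular channel into a polynomial of no larger degree for any regular channel of larger Fisher information. It multiplies the quadratic risk at each signal $\bx$ by at most $\exp(C\|\bx\|_4^4)$. Consequently, for $\ell^4$-bounded priors, the thresholds for strong separation at each degree and for statistical strong detection depend only on the Fisher information.

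Finally, for arbitrary priors with bounded entries, we give a necessary and sufficient condition for the threshold of the advantage to be universal. Sparse PCA satisfies this condition.
\end{abstract}

\tableofcontents

\section{Introduction}

Many high-dimensional detection problems appear to have a \emph{statistical-to-computational gap}: a range of signal strengths in which detection is possible but no efficient test is known. A standard way to locate such a gap is to analyze low degree polynomials \cite{Hop18,KWB22}, usually under Gaussian or Bernoulli noise. One would like to know that the answer does not depend on this choice of noise. Kunisky \cite{Kun24a} proved a general \emph{channel universality} theorem of this kind by passing from polynomials to functions of low coordinate degree. We determine the sharp form of that theorem and extend it to the performance of actual tests.

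\subsection{Detection through a channel}

Fix $A>0$. A \emph{channel} is a measurable family $\sP=(\sP_a)_{a\in[-A,A]}$ of probability measures on a space $\Omega$, whose likelihood ratios $L_a=d\sP_a/d\sP_0$ exist and lie in $L^2(\sP_0)$. A \emph{prior} $\sX$ is a probability measure on $[-A,A]^N$.

\begin{definition}[Latent variable model]
For $\bx\in[-A,A]^N$, let $\sP_{\bx}=\sP_{x_1}\otimes\cdots\otimes\sP_{x_N}$. The model $(\sX,\sP)$ is the problem of testing $\QQ=\sP_0^{\otimes N}$ against $\PP=\EE_{\bx\sim\sX}\sP_{\bx}$.
\end{definition}

We consider sequences of priors indexed by $n$, with $N=N(n)$ and a fixed channel. A sequence of tests achieves \emph{strong detection} if both error probabilities tend to zero.

\subsection{Low coordinate degree algorithms}

A function $f\in L^2(\QQ)$ has \emph{coordinate degree} $\cdeg(f)\le D$ if it is a sum of functions that each depend on at most $D$ coordinates. The usual criterion of success for such functions is the following \cite{BEH22,Kun24b}.

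\begin{definition}[Strong separation]
Functions $f=f_n$ \emph{strongly separate} $\PP$ from $\QQ$ if $\sqrt{\Var_{\PP}f}+\sqrt{\Var_{\QQ}f}=o(\EE_{\PP}f-\EE_{\QQ}f)$. Equivalently, after an affine change of $f$,
\begin{equation}\label{eq:sep}
\EE_{\QQ}f^2+\EE_{\PP}(f-1)^2\to0 .
\end{equation}
\end{definition}

With no restriction on the degree, that is, for $D=N$, strong separation is equivalent to strong detection. For general $D$, one usually studies the \emph{coordinate advantage}
\[
\CAdv_{\le D}(\sX,\sP)=\sup\{\EE_{\PP}f:\ \EE_{\QQ}f^2\le1,\ \cdeg(f)\le D\}.
\]
Its boundedness rules out \eqref{eq:sep}. Its divergence does not imply \eqref{eq:sep}, since it can be caused by rare events.

The Gaussian benchmark is
\[
U_D(\sX,\theta)=\EE\exp^{\le D}\big(\theta\la\bx,\bx'\ra\big),\qquad \exp^{\le D}(s)=\sum_{d=0}^D\frac{s^d}{d!},
\]
where $\bx,\bx'\sim\sX$ are independent. This is the squared advantage of polynomials of degree at most $D$ through the channel $\sN(a,1/\theta)$ \cite[Theorem 2.6]{KWB22}.

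Let $F_{\sP}$ be the Fisher information of $\sP$ at zero. Theorem 3.9 of \cite{Kun24a} assumes the conditions C1 and C2 below and the six bounds $\|\bx\|_k\le B_kN^{1/k-1/4}$ for $k=2,4,\dots,12$. It gives, for even $D$,
\begin{equation}\label{eq:old}
C_2\,U_D(\sX,F_{\sP})-C_3\,U_{D-2}(\sX,F_{\sP})\le\CAdv_{\le D}(\sX,\sP)^2\le C_1\,U_D(\sX,F_{\sP}).
\end{equation}
The lower bound is informative only when $U_D$ grows quickly in $D$. Theorem 3.17 of \cite{Kun24a} removes the negative term, but only for priors that are \emph{diluted} by splitting each coordinate into at least $D^2$ weaker copies.

\subsection{Summary of contributions}

\begin{theorem}[Informal]
For smooth channels, the following hold.
\begin{enumerate}
\item If $\|\bx\|_4=O(1)$ and C2 holds, then $\CAdv_{\le D}(\sX,\sP)^2\asymp U_D(\sX,F_{\sP})$ uniformly in $D$. Neither hypothesis can be weakened.
\item If $\|\bx\|_4=O(1)$, then each sequence of degrees has a single critical Fisher information, common to all channels. LCDF strongly separate above it and fail below it. In particular, this holds for statistical strong detection.
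\item For an arbitrary prior, a positive Gaussian threshold for the advantage is universal if and only if the entrywise square of the signal has bounded Gaussian advantage at every constant signal-to-noise ratio.
\end{enumerate}
\end{theorem}

The second statement says that a statistical-to-computational gap for LCDF, once established through one channel, holds through all of them. We apply it to spiked matrices. We apply the third statement to sparse PCA, where universality was predicted in \cite[Appendix B]{Kun24a}.

Two questions remain open. We compare strong separation through channels of exactly equal Fisher information only in the regimes of Theorem~\ref{thm:equal}. For priors unbounded in $\ell^4$, our threshold results concern only the advantage. We also show that the second statement cannot be extended to all efficient algorithms by a black-box reduction (Proposition~\ref{prop:blackbox}).

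\subsection{Related work}

\paragraph{Low degree universality}
The closest work is \cite{Kun24a}, whose formula for the coordinate advantage we use. It was preceded by comparisons for special exponential families \cite{Kun21}. Later work treats categorical signals \cite{Kun24b} and inhomogeneous noise \cite{DK25}. We know of no later improvement of \eqref{eq:old}.

\paragraph{Spiked matrices}
The role of the Fisher information, and the idea of applying the score function entrywise, come from \cite{LKZ15,KXZ16,PWBM18}. The Gaussian detection threshold for bounded i.i.d.\ priors was found in \cite{EKJ20}. For non-Gaussian noise, \cite{PWBM18} gives second moment bounds, and \cite{CLL22,CHL26} find the limit of the log-likelihood ratio for priors where contiguity extends to the spectral threshold.

\paragraph{Reductions between channels}
Reductions that apply to all efficient algorithms are known for submatrix detection \cite{BBH19} and, using signed kernels, for various location models \cite{LBP24,LBP25}. Our map is also given by a signed kernel. We apply it to the test rather than to the data, which lets us keep the exact constant in the threshold.

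\paragraph{Techniques}
Lemma~\ref{lem:transfer} combines a variance bound in the style of Barankin \cite{Bar49} with tensorization, as in the $\chi^2$ description of the ``less noisy'' order \cite{MP18}. It uses the fact, basic to the invariance principle \cite{MOO10}, that the second moment of a multilinear polynomial depends only on two moments of each input. Upper bounds on elementary symmetric polynomials in terms of the first two power sums, as in the second case of Lemma~\ref{lem:sym}, are known; see \cite{GY20,Tao23}.

\section{Notation}

We write $\EE_0$ for expectation under $\sP_0$. For functions on $\Omega$, $\|\cdot\|_p$ is the $L^p(\sP_0)$ norm. The vectors $\bx,\bx'$ are independent draws from the prior. We write $\bx^2$ for the entrywise square of $\bx$ and $\sX^2$ for its law. The $d$th elementary symmetric polynomial is $e_d$, and $\cosh^{\le D}(s)$ is the sum of the terms of even degree in $\exp^{\le D}(s)$.

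The letters $c,C$ denote positive constants that may change from line to line. They may depend on the channels and on $A$, $B$, $\epsilon$, but never on $N$, $D$, or the prior.

\section{Main results}

\subsection{General theory}

The \emph{channel overlap} is $R(a,b)=\EE_0[(L_a-1)(L_b-1)]$. The first two conditions below are those of \cite{Kun24a}. The third is used to control variances under $\PP$.

\begin{assumption}[Channel assumptions]\leavevmode
\begin{enumerate}
\item[C1.] $R$ is $\mathcal{C}^4$ on $[-A,A]^2$.
\item[C2.] $\partial_1^2\partial_2R(0,0)=0$.
\item[C3.] There are $S\in L^4(\sP_0)$ and $K>0$ such that $\|L_a-1-aS\|_4\le Ka^2$ and $\|1/L_a\|_4\le K$ for all $|a|\le A$.
\end{enumerate}
\end{assumption}

Under either C1 or C3, the map $a\mapsto L_a$ has an $L^2$ derivative $S$ at zero (Lemma~\ref{lem:expand}). We call $S$ the \emph{score}, and $F_{\sP}=\EE_0S^2$ is the \emph{Fisher information}. Condition C3 requires no symmetry of the noise.

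\begin{proposition}\label{prop:C3}
Condition C3 holds for the following channels.
\begin{enumerate}
\item Additive noise with a positive $\mathcal{C}^2$ density $p$ such that $(\log p)''$ is bounded, for every $A$. This includes Gaussian, logistic, Cauchy and Student noise.
\item The natural exponential family generated by a non-degenerate $\sP_0$ whose moment generating function is finite near zero, parametrized by the displacement of the mean, for small enough $A$. This includes Bernoulli and Poisson observations.
\end{enumerate}
\end{proposition}

\begin{theorem}[Tight universality]\label{thm:tight}
Let $\sP$ satisfy C1 and C2, and let $B>0$. There is $C=C(\sP,A,B)$ such that, for every prior with $\|\bx\|_4\le B$ almost surely and every $D\ge0$,
\[
C^{-1}\,U_D(\sX,F_{\sP})\le\CAdv_{\le D}(\sX,\sP)^2\le C\,U_D(\sX,F_{\sP}).
\]
\end{theorem}

This contains both \eqref{eq:old} and the theorem on diluted priors, since dilution preserves $U_D$ and does not increase $\|\bx\|_4$. Examples~\ref{ex:l4} and~\ref{ex:C2} show that the $\ell^4$ bound and C2 are both necessary.

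We next compare the tests themselves. For $f\in L^2(\QQ)$, define the multilinear polynomial
\begin{equation}\label{eq:sharp}
f^\sharp(\bu)=\EE_{\by\sim\QQ}\Big[f(\by)\prod_{i=1}^N\big(1+u_iS(y_i)\big)\Big].
\end{equation}
Since $\EE_0S=0$, we have $1^\sharp=1$ and $\deg f^\sharp\le\cdeg(f)$. Given a second channel $\sP'$ with score $S'$ and $F_{\sP'}>0$, set
\[
\widetilde f(\by')=f^\sharp\big(S'(y_1')/F_{\sP'},\dots,S'(y_N')/F_{\sP'}\big).
\]

\begin{theorem}[Transfer of risk]\label{thm:transfer}
Let $\sP,\sP'$ satisfy C3, with $F_{\sP'}>F_{\sP}$. There is $C=C(\sP,\sP',A)$ such that, for all $N$, $f\in L^2(\QQ)$, $\bx\in[-A,A]^N$ and $t\in\RR$,
\[
\EE_{\sP'_{\bx}}(\widetilde f-t)^2\le\exp\big(C\|\bx\|_4^4\big)\,\EE_{\sP_{\bx}}(f-t)^2 .
\]
\end{theorem}

\begin{corollary}[Universality of thresholds]\label{cor:threshold}
Let $\sX_n$ be priors with $\|\bx\|_4\le B$ almost surely, and let $D=D(n)$ be arbitrary. There is $\theta^*\in[0,\infty]$ such that the following hold for every channel $\sP$ satisfying C3.
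\begin{enumerate}
\item If $F_{\sP}>\theta^*$, then some multilinear polynomials of degree at most $D$ in the scores $S(y_i)$ achieve strong separation.
\item If $F_{\sP}<\theta^*$, then no functions of coordinate degree at most $D$ achieve strong separation.
\end{enumerate}
For $D=N$, the number $\theta^*$ is the threshold for strong detection by arbitrary tests.
\end{corollary}

Multiplying the signal by $\lambda$ amounts to multiplying the Fisher information by $\lambda^2$. So the corollary gives the exact constant in a sharp threshold for $\lambda$. In two regimes we can also treat the critical case.

\begin{theorem}[Equal Fisher information]\label{thm:equal}
Let $\sP,\sP'$ satisfy C3, with $F_{\sP}=F_{\sP'}>0$. Suppose that $\|\bx\|_4\le B$ and $\|\bx\|_\infty\le\delta$ almost surely under $\sX_n$, where $\delta=\delta(n)\to0$.
\begin{enumerate}
\item If both channels also satisfy C1 and C2, and $D\le B/\delta$, then coordinate degree $D$ suffices for strong separation through $\sP$ if and only if it suffices through $\sP'$.
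\item If $\|\bx\|_2\le B/\delta$ almost surely, then strong detection is possible through $\sP$ if and only if it is possible through $\sP'$.
\end{enumerate}
\end{theorem}

The norm conditions of the second claim hold whenever $\|\bx\|_\infty=O(N^{-1/4})$. Our last general result makes no assumption on the prior beyond its support in $[-A,A]^N$.

\begin{theorem}[Arbitrary priors]\label{thm:arbitrary}
Let $\sP$ satisfy C1 or C3, and let $\epsilon>0$. There is $C=C(\sP,A,\epsilon)$ such that, for every prior and every even $D$,
\begin{align}
\CAdv_{\le D}(\sX,\sP)^2&\le3\big[U_D(\sX,F_{\sP}+\epsilon)+U_D(\sX^2,C)\big],\label{eq:arb-up}\\
U_D(\sX,F_{\sP}-\epsilon)&\le12\big[\CAdv_{\le D}(\sX,\sP)^2+U_D(\sX^2,C)\big]\qquad\text{if }\epsilon<F_{\sP}.\label{eq:arb-low}
\end{align}
\end{theorem}

\begin{corollary}[Criterion for universality]\label{cor:iff}
Let $\sX_n$ be any priors and let $D=D(n)$ be even. Suppose that $\theta_0=\sup\{\theta\ge0:U_D(\sX_n,\theta)=O(1)\}$ is positive. The following are equivalent.
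\begin{enumerate}
\item For every channel satisfying C1, $\CAdv_{\le D}(\sX_n,\sP)$ is bounded if $F_{\sP}<\theta_0$ and unbounded if $F_{\sP}>\theta_0$.
\item $U_D(\sX_n^2,C)=O(1)$ for every constant $C>0$.
\end{enumerate}
\end{corollary}

\subsection{Applications}

Let $\pi$ be a bounded probability measure on $\RR$ with mean zero and variance one, and let $v_1,\dots,v_n\sim\pi$ be independent. Let $\sX_n$ be the law of $(\lambda v_iv_j/\sqrt n)_{i<j}$, where $\lambda>0$ is fixed.

\paragraph{Spiked matrix models}
For fixed $\pi$ and standard Gaussian noise, there is $\lambda_{\mathsf{stat}}(\pi)\le1$ such that strong detection is impossible for $\lambda<\lambda_{\mathsf{stat}}$ and possible for $\lambda>\lambda_{\mathsf{stat}}$ \cite{EKJ20}. (The parameter in that paper is our $\lambda^2$.) For sufficiently sparse Rademacher $\pi$, one has $\lambda_{\mathsf{stat}}<1$.

\begin{corollary}\label{cor:matrix}
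Fix $\pi$, and let $\sP$ satisfy C3.
\begin{enumerate}
\item Strong detection is impossible if $\lambda\sqrt{F_{\sP}}<\lambda_{\mathsf{stat}}(\pi)$, and possible if $\lambda\sqrt{F_{\sP}}>\lambda_{\mathsf{stat}}(\pi)$.
\item If $\lambda\sqrt{F_{\sP}}<1$, no functions of coordinate degree $o(n/\log n)$ achieve strong separation.
\end{enumerate}
\end{corollary}

The second claim is due to \cite{Kun24a} under C1 and C2. To our knowledge, the impossibility in the first claim is new for non-Gaussian channels when $\lambda_{\mathsf{stat}}<1$.

\paragraph{Sparse PCA}
Now let $\pi=(1-\rho)\delta_0+\frac\rho2\delta_{1/\sqrt\rho}+\frac\rho2\delta_{-1/\sqrt\rho}$ with $\rho=\rho(n)$, the model studied under Gaussian noise in \cite{DKWB24}. Here $\|\bx\|_4^4$ is of order $\rho^{-2}$, so the $\ell^4$ condition fails when $\rho\to0$. The threshold is nevertheless universal.

\begin{corollary}\label{cor:sparse}
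Let $\sP$ satisfy C1 or C3. Suppose that $D\to\infty$ and $D=o(\rho^2n)$. Then $\CAdv_{\le D}(\sX_n,\sP)$ is bounded if $\lambda^2F_{\sP}<1$, and tends to infinity if $\lambda^2F_{\sP}>1$.
\end{corollary}

\begin{remark}[Other tasks]
In Theorem~\ref{thm:transfer}, $t$ may depend on $\bx$. The theorem therefore also applies to testing between two priors and to estimation. For example, the spiked tensor $(\lambda n^{-k/4}v_{i_1}\cdots v_{i_k})_{i_1<\cdots<i_k}$ with fixed $\pi$ has $\ell^4$ norm $O(\lambda)$. If $\lambda\to0$, every estimator transfers from $\sP$ to $\sP'$ with no increase in degree, and its mean squared error grows by a factor of at most $1+o(1)$.
\end{remark}

\section{Scores and symmetric polynomials}

Write $F=F_{\sP}$, $R_i=R(x_i,x_i')$, and $c_d=\EE\,e_d(R_1,\dots,R_N)$. By \cite[Theorem 3.5]{Kun24a} and its proof,
\begin{equation}\label{eq:formula}
\CAdv_{\le D}(\sX,\sP)^2=\sum_{d=0}^Dc_d\le\EE\exp^{\le D}\Big(\sum_iR_i\Big).
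\end{equation}
Moreover, $c_d$ is the squared norm of the projection of $d\PP/d\QQ$ to the $d$th level of the Efron--Stein decomposition. In particular, $c_0=1$ and $c_d\ge0$.

\subsection{Local expansion of a channel}

\begin{lemma}\label{lem:expand}
Assume C1 or C3. There are $K>0$ and $S\in L^2(\sP_0)$ with $\EE_0S=0$ such that $\psi_a=L_a-1-aS$ and $\mu(a)=\EE_{\sP_a}S$ satisfy, for $|a|,|b|\le A$,
\[
\|\psi_a\|_2\le Ka^2,\qquad|\mu(a)-Fa|\le Ka^2,\qquad|\mu(a)|\le K|a|,\qquad|R(a,b)|\le K|ab|.
\]
Under C1 and C2, we also have $|\mu(a)-Fa|\le K|a|^3$ and $|R(a,b)-Fab|\le K(a^4+b^4)$.
\end{lemma}

\begin{proof}
The first bound implies that $\EE_0S=0$. Since $\mu(a)-Fa=\EE_0[\psi_aS]$, it also implies the next three bounds by Cauchy--Schwarz, after enlarging $K$. Under C3 the first bound is assumed.

Assume C1. Since $R(a,0)=R(0,b)=0$, we have $R(a,b)=ab\,G(a,b)$, where
\[
G(a,b)=\int_0^1\!\!\int_0^1\partial_1\partial_2R(ua,vb)\,du\,dv
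\]
is symmetric and $\mathcal{C}^2$. For $a,b\ne0$,
\[
\Big\|\frac{L_a-1}{a}-\frac{L_b-1}{b}\Big\|_2^2=G(a,a)-2G(a,b)+G(b,b)=\int_a^b\!\!\int_a^b\partial_1\partial_2G\le C(a-b)^2 .
\]
Thus $(L_b-1)/b$ has an $L^2$ limit $S$ as $b\to0$, and the first bound follows. Also $F=G(0,0)$ and $\mu(a)=aG(a,0)$. Under C2 we have $\nabla G(0,0)=0$, so $|G(a,b)-F|\le C(a^2+b^2)$. This gives the last two bounds.
\end{proof}

\subsection{Truncated exponentials}

\begin{lemma}\label{lem:exp}
For $s,u\in\RR$, we have $\exp^{\le D}(|s+u|)\le e^{|u|}\exp^{\le D}(|s|)$. If $D$ is even, then $\exp^{\le D}(|s|)\le3\cosh^{\le D}(s)$.
\end{lemma}

\begin{proof}
The first claim follows from the binomial theorem. For odd $d$, the AM--GM inequality gives
\[
\frac{|s|^d}{d!}\le\frac1{\sqrt2}\Big(\frac{s^{d-1}}{(d-1)!}+\frac{s^{d+1}}{(d+1)!}\Big).
\]
Summing over odd $d<D$ proves the second claim.
\end{proof}

All moments $\EE\la\bx,\bx'\ra^d=\|\EE\,\bx^{\otimes d}\|^2$ are non-negative. Hence, for even $D$ and $\theta\ge0$,
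\begin{equation}\label{eq:cosh}
\EE\cosh^{\le D}(\theta\la\bx,\bx'\ra)\le U_D(\sX,\theta)\le3\,\EE\cosh^{\le D}(\theta\la\bx,\bx'\ra).
\end{equation}

\subsection{Elementary symmetric polynomials}

For complex $z$, we have $|1+z|^2=1+2\operatorname{Re}z+|z|^2$, and so
\begin{equation}\label{eq:complex}
|1+z|\le\exp(\operatorname{Re}z+|z|^2/2).
\end{equation}
The next estimate is what makes dilution unnecessary.

\begin{lemma}\label{lem:sym}
Let $\br\in\RR^N$ have $\|\br\|_\infty\le1/40$, and put $p=\sum_ir_i$ and $q=\sum_ir_i^2$. For even $d\ge2$ and any $M\ge\max\{d/10,80q\}$,
\[
e_d(\br)\ge\Big(1-\frac{4dq}{M^2}\Big)^d\frac{p^d}{d!}-2\Big(\frac{3M}{d}\Big)^d .
\]
\end{lemma}

\begin{proof}
Let $\gamma=4dq/M^2$, and note that $\gamma\le1/2$.

\emph{Case 1, $|p|\ge M$.} Since $d$ is even, we may assume $p\ge M$. We show by induction that $ke_k\ge(1-\gamma)p\,e_{k-1}>0$ for $1\le k\le d$, which gives the claim. The inductive hypothesis implies $0<e_{k-j}\le(2d/p)^{j-1}e_{k-1}$ for $1\le j\le k$. The power sums $p_j=\sum_ir_i^j$ satisfy $|p_j|\le q/40^{j-2}$ for $j\ge2$. Newton's identity $ke_k=\sum_{j=1}^k(-1)^{j-1}p_je_{k-j}$ therefore gives
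\[
|ke_k-p\,e_{k-1}|\le\frac{2dq}{p}\,e_{k-1}\sum_{j\ge2}\Big(\frac{d}{20p}\Big)^{j-2}\le\frac{4dq}{p}\,e_{k-1}\le\gamma p\,e_{k-1}.
\]

\emph{Case 2, $|p|<M$.} Apply Cauchy's estimate to $\prod_i(1+tr_i)$ on the circle $|t|=d/M$. By \eqref{eq:complex},
\[
|e_d(\br)|\le\Big(\frac Md\Big)^d\exp\Big(d+\frac{d^2q}{2M^2}\Big)\le\Big(\frac{e^{17/16}M}{d}\Big)^d\le\Big(\frac{3M}d\Big)^d .
\]
Also $p^d/d!\le(eM/d)^d\le(3M/d)^d$, and the claim follows.
\end{proof}

\subsection{A witness for the advantage}

The numbers $R_i$ need not be small enough for Lemma~\ref{lem:sym}. We avoid this by truncating only one of the two copies of the signal. Let $a_0=1/(40KA)$ and $\bar x_i=x_i\bm1\{|x_i|\le a_0\}$, and define
\[
f_d(\by)=\sum_{|T|=d}\EE\Big[\prod_{i\in T}\bar x_i\Big]\prod_{i\in T}S(y_i).
\]
This function lies in the $d$th Efron--Stein level. With $r_i=\mu(x_i)\bar x_i'$, we have
\begin{equation}\label{eq:witness}
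\EE_{\PP}f_d=\EE\,e_d(\br),\qquad
\EE_{\QQ}f_d^2=F^d\sum_{|T|=d}\Big(\EE\prod_{i\in T}\bar x_i\Big)^2\le\frac{\EE(F\la\bar\bx,\bar\bx'\ra)^d}{d!}.
\end{equation}
By Lemma~\ref{lem:expand}, $\|\br\|_\infty\le1/40$ and $q=\sum_ir_i^2\le K^2\la\bx^2,\bx'^2\ra$. The sum of the entries of $\br$ is $p=\la\mu(\bx),\bar\bx'\ra$.

\section{Channel universality}

\subsection{Tight universality: Proof of Theorem~\ref{thm:tight}}

Write $s=F\la\bx,\bx'\ra$, $U_D=U_D(\sX,F)$, and $\CAdv_{\le D}=\CAdv_{\le D}(\sX,\sP)$. For $D=0$ both quantities equal one, so let $D\ge1$.

\paragraph{Upper bound}
By Lemma~\ref{lem:expand}, $|\sum_iR_i-s|\le2KB^4$ and $\sum_iR_i^2\le K^2B^4$. By \eqref{eq:complex}, the entire function
\[
g(t)=e^{-ts}\prod_i(1+tR_i)=\sum_{j\ge0}g_jt^j
\]
is bounded by $C$ on $|t|=2$. Thus $|g_j|\le C2^{-j}$, and $g_0=1$. Comparing coefficients,
\[
\sum_{d=0}^De_d(R_1,\dots,R_N)=\sum_{k=0}^D\Big(\sum_{j=0}^{D-k}g_j\Big)\frac{s^k}{k!}.
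\]
Let $D'$ be the largest even integer not exceeding $D$, so that $D-1\le D'$. By \eqref{eq:formula}, Lemma~\ref{lem:exp} and \eqref{eq:cosh},
\begin{equation}\label{eq:top}
\Big|\CAdv_{\le D}^2-\frac{\EE s^D}{D!}\Big|\le C\,\EE\exp^{\le D-1}(|s|)\le C\,U_{D'} .
\end{equation}
Both $\EE s^D/D!$ and $U_{D'}$ are at most $U_D$, so the upper bound follows.

\paragraph{Lower bound for even $D$}
Let $f=\sum_{d\le D,\ d\text{ even}}f_d$. We have $|\mu(x_i)-Fx_i|\le K|x_i|^3$ and $|\bar x_i-x_i|\le|x_i|^3/a_0^2$. H\"older's inequality gives $\sum_i|x_i|^3|x_i'|\le B^4$, and likewise with the roles exchanged. Therefore, almost surely,
\[
|p-s|\le C,\qquad|F\la\bar\bx,\bar\bx'\ra-s|\le C,\qquad q\le q_0:=K^2B^4 .
\]
The $f_d$ are orthogonal under $\QQ$. So \eqref{eq:witness}, Lemma~\ref{lem:exp} and \eqref{eq:cosh} give $\EE_{\QQ}f^2\le CU_D$.

Apply Lemma~\ref{lem:sym} with $M=\max\{d/10,80q_0\}$. Since $1-\gamma\ge e^{-2\gamma}$ on $[0,1/2]$,
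\[
e_d(\br)\ge e^{-800q_0}\frac{p^d}{d!}-2(0.3)^d-2\frac{(240q_0)^d}{d!}.
\]
The last two terms are summable in $d$. Using Lemma~\ref{lem:exp} and \eqref{eq:cosh} again,
\[
\EE_{\PP}f\ge c\,\EE\cosh^{\le D}(p)-C\ge c_*U_D-C_*
\]
for constants $c_*,C_*>0$. If $U_D\ge2C_*/c_*$, then $\CAdv_{\le D}^2\ge(\EE_{\PP}f)^2/\EE_{\QQ}f^2\ge cU_D$. Otherwise, the same bound follows from $\CAdv_{\le D}\ge1$.

\paragraph{Lower bound for odd $D$}
By \eqref{eq:top} and the even case,
\[
U_D=U_{D-1}+\frac{\EE s^D}{D!}\le CU_{D-1}+\CAdv_{\le D}^2\le C\,\CAdv_{\le D-1}^2+\CAdv_{\le D}^2\le C\,\CAdv_{\le D}^2 .
\]
This completes the proof. \qed

\subsection{Transfer of risk: Proof of Theorem~\ref{thm:transfer} and Corollary~\ref{cor:threshold}}

Let $\sP$ satisfy C3. For $|a|\le A$ and $m\in\RR$, put $\xi=1+mS-L_a=(m-a)S-\psi_a$, and define
\[
I_0=\EE_0[\xi^2/L_a],\qquad I_1=\EE_0[\xi S/L_a],\qquad I_2=\EE_0[S^2/L_a].
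\]
For $v\ge0$, let $\Lambda(a,m,v)$ be the largest eigenvalue of
\begin{equation}\label{eq:gram}
\begin{pmatrix}1+I_0&\sqrt v\,I_1\\ \sqrt v\,I_1&vI_2\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $h_1,\dots,h_N$ be independent random variables with means $m_i$ and variances $v_i$. For every $f\in L^2(\QQ)$ and $\bx\in[-A,A]^N$,
\[
\EE f^\sharp(h_1,\dots,h_N)^2\le\prod_{i=1}^N\Lambda(x_i,m_i,v_i)\cdot\EE_{\sP_{\bx}}f^2 .
\]
Moreover, $\Lambda\le1+I_0+vI_2$ always. If $vI_2<1$, then
\begin{equation}\label{eq:Lambda}
\Lambda\le1+I_0+\frac{vI_1^2}{1-vI_2}\le1+\frac{I_0}{1-vI_2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $f\in L^2(\sP_{\bx})$. Define $\Gamma_i:L^2(\sP_{x_i})\to\RR^2$ by
\[
\Gamma_ig=\big(\EE_0[g(1+m_iS)],\ \sqrt{v_i}\,\EE_0[gS]\big).
\]
The two entries are the inner products of $g$, in $L^2(\sP_{x_i})$, with $(1+m_iS)/L_{x_i}$ and $\sqrt{v_i}\,S/L_{x_i}$. Since $\EE_0\xi=\EE_0S=0$, the Gram matrix of these two functions is \eqref{eq:gram}. So $\|\Gamma_i\|^2=\Lambda(x_i,m_i,v_i)$.

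Now expand \eqref{eq:sharp} in the orthogonal products $\prod_{i\in T}(h_i-m_i)$. This gives
\begin{equation}\label{eq:parseval}
\EE f^\sharp(\bm h)^2=\sum_{T\subseteq[N]}\Big(\prod_{i\in T}v_i\Big)\Big(\EE_{\QQ}\Big[f\prod_{i\in T}S(y_i)\prod_{i\notin T}(1+m_iS(y_i))\Big]\Big)^2.
\end{equation}
The right side equals $\|(\Gamma_1\otimes\cdots\otimes\Gamma_N)f\|^2$. Operator norms multiply under tensor products of Hilbert spaces, which proves the first claim.

The second claim bounds $\Lambda$ by the trace. For \eqref{eq:Lambda}, use $(\Lambda-1-I_0)(\Lambda-vI_2)=vI_1^2$, together with $\Lambda\ge1$ and $I_1^2\le I_0I_2$.
\end{proof}

The point of the lemma is that $I_0$ has order $a^4$. By C3 and H\"older's inequality, $\|L_a-1\|_4\le C|a|$, and
\begin{equation}\label{eq:source}
|I_2-F|\le\|S\|_4^2\|1-L_a\|_4\|1/L_a\|_4\le C|a|,\qquad I_0\le\|\xi\|_4^2\|1/L_a\|_2\le Ca^4,
\end{equation}
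where the bound on $I_0$ holds whenever $m=a+O(a^2)$. Similarly, let $m(a)$ and $v(a)$ be the mean and variance of $S'/F_{\sP'}$ under $\sP'_a$. Then
\begin{equation}\label{eq:target}
|m(a)-a|\le Ca^2,\qquad v(a)\le\frac{\EE_{\sP'_0}[L'_aS'^2]}{F_{\sP'}^2}\le\frac1{F_{\sP'}}+C|a| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
By \eqref{eq:source} and \eqref{eq:target}, $v(a)I_2\le F_{\sP}/F_{\sP'}+C|a|$. So there is $a_1>0$ such that $v(a)I_2\le1-c$ for $|a|\le a_1$. For such $a$, \eqref{eq:Lambda} gives $\Lambda(a,m(a),v(a))\le1+Ca^4$. For $a_1<|a|\le A$, the trace bound gives $\Lambda\le1+C\le1+Ca^4/a_1^4$. Apply Lemma~\ref{lem:transfer} to $f-t$, with $h_i=S'(y_i')/F_{\sP'}$ and $\by'\sim\sP'_{\bx}$. Since $(f-t)^\sharp=f^\sharp-t$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Apply Theorem~\ref{thm:transfer} with $(\bx,t)=(\bm0,0)$, and then with $t=1$, averaging over $\bx\sim\sX_n$. This shows that if $f$ satisfies \eqref{eq:sep} through $\sP$, then $\widetilde f$ satisfies it through any $\sP'$ of larger Fisher information.

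Let $\theta^*$ be the infimum of those $\theta>0$ for which coordinate degree $D$ suffices for strong separation through $\sN(a,1/\theta)$, with $\inf\varnothing=\infty$. If $F_{\sP}>\theta^*$, transfer from such a Gaussian channel with $\theta<F_{\sP}$. Conversely, if strong separation holds through $\sP$, transfer to each Gaussian channel with $\theta>F_{\sP}$ to obtain $\theta^*\le F_{\sP}$.
\end{proof}

\subsection{Equal Fisher information: Proof of Theorem~\ref{thm:equal}}

Let $F$ be the common Fisher information. Below, $C_0$ is a large constant and $n$ is large. We use the following consequence of the first inequality in \eqref{eq:Lambda}. For $|a|\le\delta\le1$ and bounded $v$,
\begin{equation}\label{eq:fine}
I_0\le Ca^4,\quad|I_1|\le C|a|^3,\quad vI_2\le1-\delta\qquad\Longrightarrow\qquad\Lambda\le1+Ca^4 .
\end{equation}

\paragraph{First claim}
Take $m=m(a)$ as in \eqref{eq:target}. By Lemma~\ref{lem:expand}, both $m(a)-a$ and $\EE_0[\psi_aS]$ are $O(|a|^3)$. By H\"older's inequality, so is $\EE_0[\psi_aS(1-L_a)/L_a]$. Hence
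\[
I_1=(m-a)I_2-\EE_0[\psi_aS/L_a]=O(|a|^3).
\]
Also $v(a)I_2\le1+C\delta$, so \eqref{eq:fine} applies with $v=v(a)/(1+C_0\delta)$. If $\cdeg(f)\le D$, only sets with $|T|\le D$ contribute to \eqref{eq:parseval}. Reducing the variances in this way thus decreases \eqref{eq:parseval} by a factor of at most $(1+C_0\delta)^D\le e^{C_0B}$. We obtain
\[
\EE_{\sP'_{\bx}}(\widetilde f-t)^2\le e^{C_0B+CB^4}\,\EE_{\sP_{\bx}}(f-t)^2 .
\]
So \eqref{eq:sep} transfers from $\sP$ to $\sP'$, and by symmetry in the other direction too.

\paragraph{Second claim}
It suffices to compare each channel with $\sN(a,1/F)$. If $\bm z$ is a standard Gaussian vector, Cauchy--Schwarz gives, for every measurable set $E$,
\[
\Pr[\bw+\bm z\in E]\le e^{\|\bu-\bw\|_2^2/2}\Pr[\bu+\bm z\in E]^{1/2}.
\]
So strong detection in standard Gaussian noise is unaffected by changing the signal by a vector of bounded $\ell^2$ norm. Suppose that $g(a)=a+O(a^2)$ and $\sigma^2=1/F+O(\delta)$. Then
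\[
\|g(\bx)/\sigma-\sqrt F\bx\|_2\le C\|\bx\|_4^2+C\delta\|\bx\|_2\le C .
\]
Hence, for the purpose of strong detection, all channels $\sN(g(a),\sigma^2)$ of this form are equivalent to $\sN(a,1/F)$.

Suppose that a $\{0,1\}$-valued test $f$ achieves strong detection through $\sP$. Put
\[
g(a)=a+\EE_0[\psi_aS/L_a]/I_2,\qquad\sigma^2=1/F-C_0\delta .
\]
Then $g(a)=a+O(a^2)$. The choice $m=g(a)$, $v=\sigma^2$ makes $I_1=0$ and $vI_2\le1-\delta$. By \eqref{eq:fine} and Lemma~\ref{lem:transfer}, $f^\sharp$ satisfies \eqref{eq:sep} through $\sN(g(a),\sigma^2)$. Thresholding it gives strong detection.

Conversely, let $g(a)$ and $v(a)$ be the mean and variance of $S/F$ under $\sP_a$, and put $\sigma^2=1/F+C_0\delta$. Suppose that $f$ achieves strong detection through $\sN(g(a),\sigma^2)$. Apply Lemma~\ref{lem:transfer} to the location channel $\sN(\cdot,\sigma^2)$ at the signal $g(\bx)$, with $h_i=S(y_i)/F$ and $\by\sim\sP_{\bx}$. With $m=g(a)$ and $w=m^2/\sigma^2$, Gaussian integration gives
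\[
I_0=e^w(1-w+w^2)-1,\qquad I_1=e^wwm/\sigma^2,\qquad I_2=e^w(1+w)/\sigma^2 .
\]
So $I_0=O(a^4)$ and $I_1=O(|a|^3)$. By \eqref{eq:target} applied to $\sP$, we also have $v(a)I_2\le1-\delta$. Thus \eqref{eq:fine} applies, and $f^\sharp(\bm h)$ satisfies \eqref{eq:sep} through $\sP$. \qed

\subsection{Arbitrary priors: Proof of Theorem~\ref{thm:arbitrary} and Corollary~\ref{cor:iff}}

Fix an even $d\ge2$. For a bounded Hilbert space valued function $\bu$ of $\bx$, write $\bu'=\bu(\bx')$ and
\[
\nu(\bu)=\big(\EE\la\bu,\bu'\ra^d\big)^{1/(2d)}=\|\EE\,\bu^{\otimes d}\|^{1/d}.
\]
Since $\EE\la\bu,\bw'\ra^d=\la\EE\,\bu^{\otimes d},\EE\,\bw^{\otimes d}\ra$ and $d$ is even,
\begin{equation}\label{eq:nu}
\|\la\bu,\bw'\ra\|_{L^d}\le\nu(\bu)\nu(\bw).
\end{equation}
Minkowski's inequality then gives $\nu(\bu+\bw)\le\nu(\bu)+\nu(\bw)$.

Put $\alpha=\nu(\bx)^2$ and $\beta=\nu(\bx^2)^2$. The terms of degree $d$ in $U_D(\sX,\theta)$ and $U_D(\sX^2,\theta)$ are $(\theta\alpha)^d/d!$ and $(\theta\beta)^d/d!$. If $\bu=(u_i)$ satisfies $\|u_i\|\le Cx_i^2$ for all $i$, then $|\la\bu,\bu'\ra|\le C^2\la\bx^2,\bx'^2\ra$, and so $\nu(\bu)\le C\sqrt\beta$. No constant below depends on $d$.

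\paragraph{Upper bound}
Let $\bm\phi=(L_{x_i}-1)_i=(x_iS)_i+(\psi_{x_i})_i$, so that $\sum_iR_i=\la\bm\phi,\bm\phi'\ra$. Then
\[
\nu(\bm\phi)^2\le\big(\sqrt{F\alpha}+K\sqrt\beta\big)^2\le\max\{(F+\epsilon)\alpha,\ C\beta\}.
\]
By \eqref{eq:formula} and Lemma~\ref{lem:exp}, $\CAdv_{\le D}^2\le3\,\EE\cosh^{\le D}(\la\bm\phi,\bm\phi'\ra)$. Bounding each term as above proves \eqref{eq:arb-up}.

\paragraph{Lower bound}
Let $\theta=F-\epsilon>0$. We claim that
\begin{equation}\label{eq:termwise}
\frac{(\theta\alpha)^d}{d!}\le4\Big(c_d+(0.3)^d+\frac{(C\beta)^d}{d!}\Big).
\end{equation}
Choose $0<\tau\le1/80$ so small that $\kappa=(1-40\tau)(1-\tau)$ satisfies $\kappa^2/(1+\tau)\ge\theta/F$. The $i$th entries of $\mu(\bx)-F\bx$ and $\bar\bx-\bx$ are $O(x_i^2)$. So \eqref{eq:nu} gives
\[
\|p-F\la\bx,\bx'\ra\|_{L^d}\le C(\sqrt{\alpha\beta}+\beta),\qquad\nu(\bar\bx)\le\sqrt\alpha+C\sqrt\beta .
\]
Hence there is a constant $\zeta>0$ such that $\beta\le\zeta\alpha$ implies
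\[
\|p\|_{L^d}\ge(1-\tau)F\alpha,\qquad\nu(\bar\bx)^2\le(1+\tau)\alpha .
\]
If $\beta>\zeta\alpha$, then \eqref{eq:termwise} holds as soon as $C\ge\theta/\zeta$. So assume $\beta\le\zeta\alpha$.

Apply Lemma~\ref{lem:sym} with $M=\max\{d/10,q/\tau\}$, for which $4dq/M^2\le40\tau$. Put
\[
X=\frac{(F\alpha)^d}{d!},\qquad Y=(0.3)^d+\frac{(3K^2\beta/\tau)^d}{d!}.
\]
Since $\|q\|_{L^d}\le K^2\beta$, \eqref{eq:witness} gives
\[
\EE_{\PP}f_d\ge\kappa^dX-2Y,\qquad\EE_{\QQ}f_d^2\le(1+\tau)^dX .
\]
If $\kappa^dX\le4Y$, then \eqref{eq:termwise} follows from $\theta/F\le\kappa$. Otherwise $\EE_{\PP}f_d\ge\kappa^dX/2>0$. As $f_d$ lies in the $d$th Efron--Stein level,
\[
c_d\ge\frac{(\EE_{\PP}f_d)^2}{\EE_{\QQ}f_d^2}\ge\frac14\Big(\frac{\kappa^2}{1+\tau}\Big)^dX\ge\frac14\frac{(\theta\alpha)^d}{d!}.
\]
This proves \eqref{eq:termwise}.

Now sum \eqref{eq:termwise} over even $d$ with $2\le d\le D$, and add the term $1$ for $d=0$. That term and the terms $4(0.3)^d$ total less than $4=4c_0$. Then \eqref{eq:cosh} gives \eqref{eq:arb-low}. \qed

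\begin{proof}[Proof of Corollary~\ref{cor:iff}]
The function $U_D(\sX,\theta)$ is nondecreasing in $\theta$. So the second statement implies the first, by Theorem~\ref{thm:arbitrary} with $\epsilon$ small.

For the converse, fix $C>0$ and $0<\theta<\theta_0$, and take $\sP_a=\sN((\sqrt\theta\,a,\sqrt C\,a^2),\bm I_2)$. Its overlap is $\exp(\theta ab+Ca^2b^2)-1$, so it satisfies C1 and has Fisher information $\theta$. The first statement makes its coordinate advantage bounded. Polynomials of degree at most $D$ in the second components of the observations show that $\CAdv_{\le D}(\sX_n,\sP)^2\ge U_D(\sX_n^2,C)$.
\end{proof}

\section{Applications}

In both applications the entries of $\bx$ tend to zero uniformly, so they lie in $[-A,A]$ for large $n$. Put $Z=\la\bv,\bv'\ra/\sqrt n$. Appending the coordinates $\lambda v_i^2/\sqrt{2n}$ to $\bx$ changes the overlap $\la\bx,\bx'\ra$ to $\lambda^2Z^2/2$, and can only increase $\|\EE\,\bx^{\otimes d}\|$. Therefore
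\begin{equation}\label{eq:diag}
U_D(\sX_n,\theta)\le\EE\exp^{\le D}(\theta\lambda^2Z^2/2).
\end{equation}

\subsection{Spiked matrix models: Proof of Corollary~\ref{cor:matrix}}

Since $\pi$ is bounded, $\|\bx\|_4$ is uniformly bounded. By the result of \cite{EKJ20} quoted above, the threshold in Corollary~\ref{cor:threshold} for $D=N$ is $\theta^*=\lambda_{\mathsf{stat}}^2/\lambda^2$. This proves the first claim.

For the second claim, choose $\theta>F_{\sP}$ with $\theta\lambda^2<1$. By \cite[Theorem 3.9]{KWB22}, the right side of \eqref{eq:diag} is bounded when $\theta\lambda^2<1$ and $D=o(n/\log n)$. So no polynomials of that degree satisfy \eqref{eq:sep} through $\sN(a,1/\theta)$. By Theorem~\ref{thm:transfer}, no LCDF of that degree satisfy it through $\sP$. \qed

\subsection{Sparse PCA: Proof of Corollary~\ref{cor:sparse}}

By monotonicity in $D$, we may take $D$ even. Let $\ell=\rho^2n$, which tends to infinity. Let $W\sim\mathsf{Bin}(n,\rho^2)$ be the number of indices with $v_iv_i'\ne0$. Then $\sqrt\ell\,Z$ is a sum of $W$ independent uniform signs, and
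\[
\la\bx,\bx'\ra=\frac{\lambda^2}2\Big(Z^2-\frac W\ell\Big),\qquad\la\bx^2,\bx'^2\ra\le\frac{\lambda^4}2\Big(\frac W\ell\Big)^2 .
\]
Size-biasing gives $\EE W^k\le\ell\,\EE(W+1)^{k-1}$. By induction and Minkowski's inequality, $\EE W^k\le(\ell+k)^k$. Hence, for every constant $C$,
\[
U_D(\sX_n^2,C)\le\exp\big(C\lambda^4(1+2D/\ell)^2/2\big)=O(1).
\]

Next, $\EE Z^{2d}\le(2d-1)!!\,\EE(W/\ell)^d\le2^dd!\,(1+d/\ell)^d$. By \eqref{eq:diag},
\[
U_D(\sX_n,\theta)\le\sum_{d=0}^D\big(\theta\lambda^2(1+D/\ell)\big)^d,
\]
which is bounded if $\theta\lambda^2<1$.

Finally, $W/\ell\to1$ in probability, and $Z$ converges in law to a standard Gaussian $g$. By \eqref{eq:cosh} and Fatou's lemma,
\[
\liminf_n U_D(\sX_n,\theta)\ge\EE\cosh\big(\theta\lambda^2(g^2-1)/2\big),
\]
which is infinite if $\theta\lambda^2>1$. Theorem~\ref{thm:arbitrary} now gives both claims. \qed

\appendix

\section{Necessity of conditions for universality}

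Let $\mathcal{B}_a$ be the measure on $\{\pm1\}$ with mean $a$, for $|a|\le1/2$. This channel satisfies C1--C3 and has Fisher information one. The first example is a rescaling of \cite[Example B.1]{Kun24a}.

\begin{example}[The $\ell^4$ bound]\label{ex:l4}
Let $B_N\to\infty$ arbitrarily slowly, put $a=B_NN^{-1/4}$, and let $\sX$ be uniform on $\{\pm a\}^N$. Then $\|\bx\|_4=B_N$, while $\|\bx\|_p\to0$ for every $p>4$. Through $\mathcal{B}$, we have $\PP=\QQ$. Through any Gaussian channel, $\sum_iy_i^2$ achieves strong separation: its two means differ by $B_N^2\sqrt N$, and its variances are $O(N)$. Also $U_2(\sX,1)\ge B_N^4/2$. So Theorem~\ref{thm:tight} and Corollary~\ref{cor:threshold} both fail if the $\ell^4$ norm may diverge, however slowly.
\end{example}

\begin{example}[Condition C2]\label{ex:C2}
Let $\sP$ satisfy C1, with $\kappa=\partial_1^2\partial_2R(0,0)\ne0$. Then $R(a,a)=Fa^2+\kappa a^3+O(a^4)$. Let $\sX$ be the point mass at $(a,\dots,a)$, where $a=\mathsf{sgn}(\kappa)N^{-1/4}$. Then $\|\bx\|_4=1$, and by \eqref{eq:formula},
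\[
\CAdv_{\le N}(\sX,\sP)^2=(1+R(a,a))^N=\exp\big(F\sqrt N+|\kappa|N^{1/4}+O(1)\big).
\]
On the other hand, $U_N(\sX,F)\le\exp(F\sqrt N)$. So, among channels satisfying C1, the conclusion of Theorem~\ref{thm:tight} is equivalent to C2.
\end{example}

The map $f\mapsto\widetilde f$ preserves degree, but it need not preserve running time. No efficient substitute can treat the original test as a black box.

\begin{proposition}[No black-box transfer]\label{prop:blackbox}
Fix $1<\theta<\pi/2$. For $\bm\sigma\in\{\pm1\}^N$, let $\sX_{\bm\sigma}$ be the point mass at $N^{-1/4}\bm\sigma$. There are tests $g_{\bm\sigma}:\{\pm1\}^N\to\{0,1\}$ that achieve strong detection for $(\sX_{\bm\sigma},\mathcal{B})$ and have the following property. Suppose that $\bm\sigma$ is uniformly random, and that a randomized algorithm sees only an observation from $(\sX_{\bm\sigma},\sN(a,1/\theta))$ and the answers to $\exp(o(\sqrt N))$ queries to $g_{\bm\sigma}$. Then the algorithm does not achieve strong detection.
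\end{proposition}

\begin{proof}
Choose $\sqrt{2\theta/\pi}<\tau<1$, and let $g_{\bm\sigma}(\by)=\bm1\{\la\by,\bm\sigma\ra\ge\tau N^{3/4}\}$. This test succeeds through $\mathcal{B}$ by Chebyshev's inequality.

Let $\by'$ be the Gaussian observation. Given $\by'$, the $\sigma_i$ are independent. Their means are zero under the null hypothesis and $\tanh(\theta N^{-1/4}y_i')$ under the alternative. With high probability, the absolute values of these means sum to at most
\[
\theta N^{-1/4}\sum_i|y_i'|=\big(\sqrt{2\theta/\pi}+o(1)\big)N^{3/4}.
\]
Condition on such a $\by'$ and on the algorithm's randomness, and consider the queries it makes when all answers are zero. By Hoeffding's inequality, each of them has true answer one with probability $\exp(-\Omega(\sqrt N))$. So, with high probability, the algorithm agrees with one that never queries $g_{\bm\sigma}$.

The likelihood ratio of $\by'$ alone has second moment $\cosh(\theta/\sqrt N)^N\le e^{\theta^2/2}$ under the null hypothesis. This rules out strong detection.
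\end{proof}

\section{Omitted proofs}

\subsection{Regularity of channels: Proof of Proposition~\ref{prop:C3}}

Suppose that $|(\log p)''|\le M$, and put $S=-p'/p$. By Taylor's theorem, $w=\log L_a(y)$ satisfies $|w-aS(y)|\le Ma^2/2$ for every real $a$. Since $\EE_0L_a=1$, it follows that $\EE_0e^{aS}\le e^{Ma^2/2}$. So $|S|$ has all exponential moments. For $|a|\le A$, we have $|w|\le|a|(|S|+MA)$, and
\[
1/L_a\le e^{|w|},\qquad|L_a-1-aS|\le w^2e^{|w|}+Ma^2/2 .
\]
Taking $L^4$ norms gives C3.

For an exponential family, $L_a(y)=\exp(\vartheta(a)y-\Psi(\vartheta(a)))$, where $\Psi$ is the cumulant generating function of $\sP_0$ and $\vartheta$ is smooth near zero with $\vartheta(0)=0$. Choose $b>0$ with $\EE_0e^{4b|y|}<\infty$. If $A$ is small enough, then $1/L_a(y)$ and $|\partial_a^2L_a(y)|$ are at most $Ce^{b|y|}$ for all $|a|\le A$. Taylor's theorem in $a$ gives C3, with $S=(y-\EE_0y)/\Var_{\sP_0}(y)$. \qed

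\end{document}
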